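\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\title[Factorization structures and extremal separable geometries]{Classification of factorization structures and extremal toric separable geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A toric separable Kähler geometry is built from a factorization structure, an element $\beta$ of it, and functions of one variable.
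We prove that every factorization structure is of Segre-Veronese type and classify these structures, answering two questions of Púček.
We then show that extremal metrics occur only for iterated products of Veronese structures, so that a generic structure with at least three distinct curves carries none.
The extremality equation is solved completely for all decomposable structures and all $\beta$.
It is also solved for all factorization structures when $\beta$ avoids an explicit finite union of curves and proper subspaces; in complex dimension at least three the solutions are then Bochner-flat.
Finite reflection groups yield scalar-flat metrics which show that the restriction on $\beta$ is needed.
\end{abstract}
\vspace{.5cm}

Calabi's extremal Kähler metrics \cite{Cal} are seldom known in closed form.
Most explicit toric examples come from a separation of variables, which trades a fourth order PDE for conditions on functions of one variable.
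Púček \cite{P3} has placed these constructions in one framework.
A factorization structure $\h$, which may be pictured as a collection of rational curves in $\PP^m$, and an element $\beta\in\h$ determine a family of toric separable Kähler geometries of complex dimension $m$.
This paper asks which of them are extremal.\\

The framework grew out of orthotoric geometry \cite{ACG} and of ambitoric geometry \cite{Amb1,Amb2}, where the case $m=2$ was settled.
Levi-Kähler quotients of products of spheres \cite{ACGL} and CR twists \cite{AC} then produced two families in every dimension, belonging to the Veronese and the product Segre structure.
General factorization structures were studied in \cite{P1,P2}.
All known ones are of Segre-Veronese type.
It was conjectured in \cite{P1} that there are no others, and \cite{P2} asks both this question and for a classification of the Segre-Veronese structures.

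The closest earlier work on extremality is \cite{P3}.
It computes the scalar curvature, proves that solutions of the extremality equation are rational, and derives further necessary conditions.
It lists all solutions for the product Segre-Veronese structure, whose curves pass through one common point, and gives examples for one type of structure with two intersection points.
Decomposable structures, whose curves form an arbitrary tree, and general structures are left open there.\\

We first answer the two questions of \cite{P2}.
Every factorization structure is of Segre-Veronese type (Theorem \ref{allSV}), and those with curves of given degrees are parametrised by an explicit open subset of a Grassmannian (Theorem \ref{grass}).

Although these structures have large moduli, few of them carry extremal metrics.
Theorem \ref{obstruction} shows that, whatever $\beta$ is, an extremal metric forces $\h$ to be an iterated product of Veronese structures.
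The proof uses positivity of the metric, and the statement is false in indefinite signature.

Theorem \ref{tree} lists all extremal geometries for every decomposable structure and every $\beta$, in dimension $m\geq3$.
The answer consists of an explicit form for the functions attached to each curve and of linear conditions at the intersection points.
Theorem \ref{full} treats an arbitrary factorization structure, with $\beta$ outside a finite union of curves and proper subspaces.
There an extremal metric forces the structure to be decomposable and is Bochner-flat.

One case remains for which we give no list: an iterated product which is not decomposable, with $\beta$ in the excluded set.
Proposition \ref{coxeter} shows that solutions do occur there, and that any list must contain the classification of finite reflection groups.\\

Our method is to regard the scalar curvature as a rational function and to examine its poles, partly in the separable coordinates and partly on the projective space of momenta.
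From \cite{P3} we take the curvature formula, the rationality of solutions and the idea of restricting the equation to a diagonal.
The projectively invariant point of view comes from \cite{AC}.

\tableofcontents

\section{Background}

\subsection{Factorization structures}
After a choice of bases, a tensor product of $m$ planes is the space of \emph{multi-affine} polynomials in $x_1,\dots,x_m$, those of degree at most one in each variable.
The definition of \cite{P2} then reads as follows.

\begin{defn}
A \emph{factorization structure} of dimension $m$ is an $(m+1)$-dimensional space $\h$ of real multi-affine polynomials such that, for each $j$ and generic $t$, the elements of $\h$ divisible by $x_j-t$ form a line.
\end{defn}

This line is spanned by $\psi_j(t)$, where $\psi_j$ is an $\h$-valued polynomial without zeros, the $j$th \emph{factorization curve}.
Isomorphisms are generated by permutations of the variables and Möbius transformations of single variables.
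Let $\mu(x)\in\h^*$ be evaluation at $x$.
We regard elements of $\h$ both as polynomials and as linear forms on $\h^*$.

Suppose that the variables are grouped into \emph{blocks} $x_{j1},\dots,x_{jd_j}$, $j=1,\dots,k$.
Let $\cS_j$ be the space of symmetric multi-affine polynomials in the $j$th block.
The structure is of \emph{Segre-Veronese} type if, up to isomorphism,
\[
\h=U_1+\dots+U_k,\qquad U_j=\Gamma_j\cS_j,
\]
where $\Gamma_j$ does not involve the $j$th block.
Each block then has a single curve,
\[
\psi_j(c)=\Gamma_j\pi_{j,c},\qquad \pi_{j,c}=\prod_r(x_{jr}-c),\qquad \pi_{j,\infty}=1.
\]
The structure is \emph{Veronese} if $k=1$, and \emph{decomposable} if every $\Gamma_j$ is a product of polynomials of one variable.
For a set $J$ of blocks we put $U_J=\sum_{j\in J}U_j$ and $d_J=\sum_{j\in J}d_j$.

\subsection{Separable Kähler geometries}
Let $\h$ be of Segre-Veronese type.
We write $f=\langle\mu,\beta\rangle$ for the polynomial $\beta\in\h$, and put $\Delta_{jr}=\prod_{s\neq r}(x_{jr}-x_{js})$ and $P=\prod_j\Gamma_j^{d_j}$.
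The separable geometry of \cite[\S2.3]{P3} is the toric Kähler metric whose momenta range over an open subset of the chart $\{f=1\}$ of $\PP(\h^*)$, and whose induced metric there is dual to $fH$, where
\begin{equation}\label{H}
H=\sum_{j,r}\frac{A_{jr}(x_{jr})}{\Gamma_j\Delta_{jr}}\,\partial_{jr}\otimes\partial_{jr}.
\end{equation}
We call this subset the \emph{domain}; on it $fH$ is positive definite.
The tensor $H$ is homogeneous of degree $-1$.
As for any toric Kähler metric, its matrix in an affine chart is the inverse of a Hessian, so
\begin{equation}\label{hess}
H^{ac}\partial_cH^{bd}=H^{bc}\partial_cH^{ad}.
\end{equation}

In an affine chart put $\nabla^2K=\partial_a\partial_bK^{ab}$.
On tensors of degree $-m-2$ this operator is independent of the chart, being adjoint to the Hessian of functions of degree one.
Define $S_f=f^{m+3}\nabla^2(f^{-m-1}H)$, so that in any chart
\begin{equation}\label{Sf}
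S_f=f^2\nabla^2H-2(m+1)f\dv(H\,df)+(m+1)(m+2)H(df,df).
\end{equation}
By Abreu's formula \cite{Abr} the scalar curvature is $-S_f/f$, and the geometry is extremal if and only if $S_f\in\h$.
The curvature formula \cite[Theorem 2.6.1]{P3} is the case $w=f^{-m-1}$ of
\begin{equation}\label{op}
\nabla^2(wH)=\frac1P\sum_{j,r}\frac{\partial_{jr}^2(A_{jr}Pw)}{\Gamma_j\Delta_{jr}}.
\end{equation}
The 2-jets of the functions $f^{-m-1}$, $f\in\h$, span all 2-jets at a point, so \eqref{op} holds for every $w$ of degree $-m-1$.
We also use the following result.

\begin{proposition}[{\cite[\S3.1]{P3}}]\label{rat}
If $S_f\in\h$, then $A_{jr}P$ is a polynomial in $x_{jr}$ of degree at most $m+2$.
\end{proposition}

The extremality equation is therefore an identity of rational functions, and we may evaluate it outside the domain and at complex points.

\subsection{Two rank formulae}
Let $L_1,\dots,L_n$ be non-zero subspaces of a real or complex vector space.
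By Rado's theorem \cite{Rado}, there are independent vectors $l_i\in L_i$ if and only if $\dim\sum_{i\in R}L_i\geq|R|$ for all $R$.
By Lovász's theorem \cite{Lov} (see \cite{RW} for a detailed proof), a generic hyperplane $E$ satisfies
\begin{equation}\label{lov}
\dim\sum_i(L_i\cap E)=\min\sum_s\Big(\dim\sum_{i\in R_s}L_i-1\Big),
\end{equation}
where the minimum is over all partitions $\{R_s\}$ of $\{1,\dots,n\}$.

\section{Classification of factorization structures}

\subsection{Every structure is of Segre-Veronese type}
Let $\h$ be any factorization structure.
Write $\psi_j(t)=(x_j-t)G_j(t)$, where $G_j(t)$ is a non-zero polynomial in $t$ and the variables $x_i$, $i\neq j$.
Then
\begin{equation}\label{pair}
\langle\mu,\psi_j(x_j)\rangle=0,\qquad
\langle\partial_i\mu,\psi_j(x_j)\rangle=-\delta_{ij}\langle\mu,\psi_j'(x_j)\rangle=\delta_{ij}G_j(x_j).
\end{equation}
So for generic $x$ the vectors $\psi_1(x_1),\dots,\psi_m(x_m)$ form a basis of the annihilator $\mu(x)^0$.

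\begin{thm}\label{allSV}
Every factorization structure is of Segre-Veronese type.
\end{thm}
\begin{proof}
Let $t$ be a complex root of $G_j$, locally an analytic function of the $x_i$, $i\ne j$.
It is not constant, since $\psi_j$ has no zeros.
The vector $\psi_j(t)$ annihilates $\mu$ and $\partial_j\mu$, so
\[
\psi_j(t)=\sum_{i\in R}c_i\psi_i(x_i),\qquad j\notin R,\quad c_i\neq0 .
\]
We claim that $|R|=1$.
Let $E$ be the span of the $\psi_i(x_i)$, $i\in R$.
Differentiation gives $(\partial_it)\psi_j'(t)\equiv c_i\psi_i'(x_i)$ modulo $E$, and $\psi_i'(x_i)\notin E$ by \eqref{pair}.
Hence $E'=E+\langle\psi_i'(x_i)\rangle$ does not depend on $i\in R$.

Suppose that $|R|\geq2$.
Given $l\in R$, describe $E'$ using some $i\neq l$; then $\partial_l$ maps the generators of $E'$ into $E'$.
So $E'$ is a constant space of dimension $|R|+1$, and it contains the curves $\psi_i$, $i\in R\cup\{j\}$.
It is thus spanned by the corresponding vectors $\psi_i(x_i)$, and lies in $\mu(x)^0$ for generic $x$.
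This forces $E'=0$, which is absurd.

Thus every root of $G_j$ satisfies $\langle\psi_j(t)\rangle=\langle\psi_i(x_i)\rangle$ for some $i\neq j$, and these two curves have the same image.
A multi-affine polynomial has at most one factor $x_i-s$, so each curve is injective.
Curves with the same image therefore differ by a real Möbius transformation, and we may assume that they coincide.
If $B$ is the set of indices of the curves equal to $\psi_j$, then $\psi_j(t)=\Gamma(t)\prod_{i\in B}(x_i-t)$, where $\Gamma(t)$ does not involve the $x_i$, $i\in B$.
A root of $\Gamma$ is a root of $G_j$, so it would equal some $x_i$ with $i\in B$.
Hence $\Gamma$ does not depend on $t$, and the curve spans $\Gamma$ times the symmetric multi-affine polynomials in the block $B$.
Finally, the curves span $\h$, because their span contains $\mu(x)^0$ for every generic $x$.
\end{proof}

\subsection{Parametrisation by a Grassmannian}
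The \emph{relations} of a Segre-Veronese structure form the $(k-1)$-dimensional space
$K=\{\eta\in\bigoplus_j\cS_j\mid\sum_j\Gamma_j\eta_j=0\}$.

\begin{thm}\label{grass}
A $(k-1)$-dimensional subspace $K\subset\bigoplus_j\cS_j$ is the space of relations of a factorization structure if and only if
\begin{equation}\label{rank}
\dim\Big(K\cap\bigoplus_{j\in J}\cS_j\Big)\leq|J|-1\qquad\text{for all }J\neq\emptyset .
\end{equation}
The structure is then unique.
Up to a common constant, the $\Gamma_j$ are the signed maximal minors of the matrix $(\eta^a_j)$, where $\eta^1,\dots,\eta^{k-1}$ is a basis of $K$.
\end{thm}
\begin{proof}
Condition \eqref{rank} says that $\dim U_J\geq d_J+1$.
It is necessary by \eqref{pair}, since $U_J\cap\mu(x)^0$ has dimension at least $d_J$ and is a proper subspace of $U_J$.

Assume \eqref{rank}.
The $j$th column of the matrix is the restriction to $K$ of the evaluation $v_j\in\cS_j^*$, and its values span a subspace $\bar U_j\subset K^*$.
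Applying \eqref{rank} to the complement of a proper subset $R$ gives $\dim\sum_{j\in R}\bar U_j\geq|R|$.
By Rado's theorem and multilinearity, all the minors $\Gamma_j$ are non-zero.
They have no common factor, because $\Gamma_j$ does not involve the $j$th block.

The vector $\mu=(\Gamma_jv_j)$ annihilates $K$, so it lies in the dual of $\h=\bigoplus_j\cS_j/K$.
Its class in $\PP(\h^*)$ determines $x$ up to permutations, so $x\mapsto[\mu(x)]$ is dominant.
Hence $\h$ embeds in the multi-affine polynomials.
Moreover the image of a generic hypersurface $x_{jr}=t$ has codimension one, so it lies in only one hyperplane, namely $\psi_j(t)$.
Thus $\h$ is a factorization structure.
For uniqueness, any admissible family $(\Gamma_j)$ is a coprime solution of $\sum_j\Gamma_j\eta^a_j=0$, a system of rank $k-1$.
\end{proof}

In particular, all elements of $\h$ are symmetric in each block.

\subsection{Tight sets and iterated products}
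Call a set $T$ of blocks \emph{tight} if $\dim U_T=d_T+1$.
Single blocks and the set of all blocks are tight.
By Theorem \ref{grass}, a tight set defines a factorization structure $\h_T\cong U_T$ in its own variables, with an evaluation map $\mu_T$ and a tensor $H_T$.
A \emph{$T$-slice} is obtained by fixing the other variables at generic values.

\begin{lemma}\label{slice}
Let $T$ be tight.
\begin{enumerate}
\item We have $\mu|_{U_T}=\Gamma_T\mu_T$, where $\Gamma_T$ is a polynomial in the other variables.
\item A $T$-slice spans a subspace of $\h^*$ which projects isomorphically onto $U_T^*$. So every element of $\h$ restricts on the slice to an element of $\h_T$.
\item The terms of \eqref{op} with $j\in T$ add up to $\nabla^2(P'wH_T)/(\Gamma_TP')$, computed on the slice, where $P'=\prod_{l\notin T}\Gamma_l^{d_l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows as in the uniqueness argument above; $\Gamma_T$ divides every $\Gamma_j$, $j\in T$, so it involves no variable of $T$.
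The slice lies in the common kernel of the $\psi_l(x_{lr})$, $l\notin T$, which has dimension $d_T+1$, and its projection spans $U_T^*$.
This gives (2).
Part (3) follows from (1) and from \eqref{op} for $\h_T$.
\end{proof}

Consider a partition of the blocks into tight sets.
A \emph{step along $e\in\h$} merges two or more parts whose spans contain $e$.
Their union is tight and their spans are independent modulo $e$; this is the product of factorization structures of \cite{P2}.
In the chart $e=1$ the momentum space of the union is the product of those of the parts, and $H$ is the direct sum of their tensors.
We call $\h$ an \emph{iterated product} if a sequence of steps leads from single blocks to one part.
The lines $\langle e\rangle$ used are its \emph{nodes}.
By induction, $\PP(\h^*)\dashrightarrow\prod_j\PP(U_j^*)$ is a local isomorphism away from the hyperplanes defined by the nodes.

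We may and shall assume that different steps use different lines.
Indeed, split the last step so that it joins two parts along $e$, and suppose by induction that each part is built in this way.
Their spans share only $\langle e\rangle$.
First perform, on each side, the steps preceding its step along $e$, or all steps if it has none.
Then perform one combined step along $e$, and then the remaining ones.

A step is \emph{simple} if every merged part has a curve through $e$.
The decomposable structures are exactly the iterated products built by simple steps; see \cite[\S2.7]{P2} and \cite[Lemma 1.3.2, Example 1.3.4]{P3}.

\section{An obstruction to extremality}

\subsection{Statement and reduction}

\begin{thm}\label{obstruction}
If a separable Kähler geometry is extremal, then its factorization structure is an iterated product.
\end{thm}

\begin{corollary}
For $k\geq3$, a generic factorization structure with curves of degrees $d_1,\dots,d_k$ carries no extremal separable geometry, for any $\beta$.
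\end{corollary}
\begin{proof}
A generic $K$ meets every $\cS_i\oplus\cS_j$ trivially, so no first step is possible.
\end{proof}

The proof of the theorem occupies this section.
Perform steps as long as possible, and suppose that more than one part remains.
Choose a minimal family $T_1,\dots,T_n$ of at least two parts whose union $T$ is tight.
Then $n\geq3$.
In this section $U_i,d_i,H_i$ and $v_i=\mu_{T_i}$ refer to the part $T_i$, and $K$ is the kernel of $\bigoplus_iU_i\to U_T$.
Write $\bar v_i\in K^*$ for the restriction of $v_i$.
As in Theorem \ref{grass}, $\mu_T=(\Gamma_iv_i)$, where the $\Gamma_i$ are the signed minors of $(\bar v_1,\dots,\bar v_n)$.

Let $Z$ be the irreducible variety of pairs $(\eta,v)\in\PP(K)\times\prod_i\PP(U_i^*)$ with $\eta_i(v_i)=0$ for all $i$ which dominates $\PP(K)$.

\begin{lemma}\label{Z}
At a generic point of $Z$, every $\eta_i$ is non-zero and any $n-2$ of the $\bar v_i$ are independent.
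So these determine $\eta$, and $Z$ dominates the product of any $n-2$ factors $\PP(U_i^*)$.
The space $\Lambda=\{z\in U_T^*\mid z|_{U_i}=\lambda_iv_i\text{ for all }i\}$ is a plane, on which the linear forms $\lambda_i$ are pairwise independent.
A given non-zero element of $U_T$ does not vanish on the generic $\Lambda$.
\end{lemma}
\begin{proof}
Let $\bar U_i\subset K^*$ be the image of $U_i^*$.
By minimality, the relations supported on $s$ parts, $2\le s<n$, form a space of dimension at most $s-2$.
Hence $\dim\sum_{i\in R}\bar U_i\geq|R|+1$ for $1\leq|R|\leq n-2$.
By \eqref{lov}, $\dim\sum_{i\in R}(\bar U_i\cap\eta^0)\geq|R|$, and Rado's theorem gives the independence.
It follows that $\dim Z=d_T-2$, and counting the dimensions of fibres gives the dominance.
The statement on $\Lambda$ holds because $\Lambda$ is the space of linear relations among the $\bar v_i$.

The line $\lambda_i=0$ of $\Lambda$ lies in $U_i^0$ and determines all $v_l$, $l\neq i$.
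These lines therefore form a family of dimension $\dim Z-(d_i-1)=\dim\PP(U_i^0)$.
An element vanishing on every $\Lambda$ thus lies in $U_1\cap U_2=0$.
\end{proof}

\subsection{The leading order}
Fix a $T$-slice through a generic point of the domain.
Normalise each $v_i$ to lie in an affine chart, so that $\Gamma_i\in\h_T$.
Let the index $l$ run over the parts $1,\dots,n$ and the \emph{outer} blocks, those not in $T$.
Then $f$ and all $\Gamma_l$ are non-zero elements of $\h_T$, and $\sum_ld_l=m$.
By Lemma \ref{slice}, extremality gives
\begin{equation}\label{eqT}
\sum_{i=1}^n\frac{\nabla^2(VH_i)}{\Gamma_iV}=R,\qquad V=f^{-m-1}\prod_l\Gamma_l^{d_l}.
\end{equation}
Here $R$ collects $S_f/f^2$ and the outer terms.
It is a homogeneous rational expression of degree $-1$ in elements of $\h_T$, whose denominator is a product of powers of $f$ and the $\Gamma_l$.

We expand \eqref{eqT} at a generic point of $Z$.
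With $\eta$ fixed, the functions $s_i=\eta_i(v_i)$ are part of a coordinate system.
Expanding the minors along the row $\eta$ gives $\mu_T=\sum_is_i\xi_i$ to first order, where $\xi_i\in\Lambda$ is dual to $\lambda_i$ under a fixed area form.
Put $h_i=H_i(ds_i,ds_i)$.
Since $R$ has order $-1$, the terms of order $-3$ give
\[
\sum_ih_i\lambda_i^{-1}\,\partial_{\xi_i}^2(V|_\Lambda)=0 .
\]
Choose linear coordinates $(y,yw)$ on $\Lambda$ with $f=y$.
Let $\cL$ be the set of those $l$ for which $\Gamma_l|_\Lambda$ is not proportional to $f$, and let $w_l$ be its zero.
Up to a constant $V|_\Lambda=p(w)/y$, where $p=\prod_{l\in\cL}(w-w_l)^{d_l}$ has degree $M\geq n-1$.

Put $B_i=h_i\lambda_i$, and $B_l=0$ for outer $l$.
Write $B_l=b_l(w-w_l)y$ for $l\in\cL$, and $\sum_iB_i=B(w)y$.
The vector $\partial_y+w_i\partial_{yw}$, applied twice to $p/y$, gives $((w-w_i)^2p)''/y^3$.
So the equation becomes
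\begin{equation}\label{lead}
Bp''+4B'p'+2p\sum_{l\in\cL}\frac{b_l}{w-w_l}=0 .
\end{equation}

\begin{lemma}\label{leadlemma}
After renumbering, $\lambda_n$ is proportional to $f$ on $\Lambda$.
The $w_l$, $l\in\cL$, are distinct, the corresponding $d_l$ equal $1$, and $M\geq3$.
With $\nu=\binom M2-1>0$ and $c_l=\sum_{l'\in\cL\setminus l}(w_l-w_{l'})^{-1}$ we have
\begin{equation}\label{star}
\nu B_l=c_l(w-w_l)B_n\quad(l\in\cL),\qquad \sum_{l\in\cL}c_l(w-w_l)=-\binom M2 .
\end{equation}
\end{lemma}
\begin{proof}
The second identity is elementary.
The coefficient of $w^{M-1}$ in \eqref{lead} is $(M+1)(M+2)B'$, so $B$ is a constant $b$.
If $b=0$, then all $B_i$ vanish.
However, for any given $i$ we may take $v_i$ in the domain and $\eta$ real, and then $h_i\neq0$ by definiteness.
At such a point $b\neq0$, so $p''/p$ has only simple poles and the roots of $p$ are simple.

Now $p''/p=2\sum c_l/(w-w_l)$ gives $b_l=-bc_l$, whence $\sum_{l\in\cL}B_l=b\binom M2y$.
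If all parts were in $\cL$, this would equal $by$, which is impossible as then $M\geq3$.
So one part, say $n$, is not in $\cL$, and $B_n=-\nu by$.
Taking $i=n$ above shows that $\nu\neq0$.
\end{proof}

The sums $c_l$ are those of Stieltjes' electrostatic description of zeros of polynomials \cite[\S6.7]{Sz}.

\subsection{At least four parts}
Let $n\geq4$.
Fix also the variables of $T_4,\dots,T_n$, at a generic point $x^*$ of the domain, and put $z^*=\mu_T(x^*)$.
Changing the sign of $H$ and the charts if necessary, we assume that all $H_i/\Gamma_i$ are positive at $x^*$ and that $\Gamma_i(z^*)>0$ for $i\geq4$.

The $\eta\in K$ with $\eta_i(v_i)=0$ for $i\geq4$ form a plane $K'$.
For $i\le3$ the map $\eta\mapsto\eta_i$ identifies $K'$ with $U_i$, since an element of its kernel would be the relation determined by $v_i,v_4,\dots,v_n$ for generic $v_i$, contrary to Lemma \ref{Z}.
Hence the space $\Pi$ of all $z\in U_T^*$ with $z|_{U_i}\in\langle v_i\rangle$ for $i\geq4$ is
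\[
\Pi=\Big\{(z_1,z_2,z_3)\in(K'^*)^3\ \Big|\ \sum z_i=0\Big\}=\Omega\otimes K'^*,\qquad\Omega=\Big\{\rho\in\mathbb R^3\ \Big|\ \sum\rho_i=0\Big\}.
\]
It contains $z^*$, and the planes $\Lambda$ in it are the $\Omega\otimes\sigma$, $\sigma\in K'^*$.
So $\Gamma_l$ becomes a bilinear form $e_l(\rho,\sigma)$.

We let $\eta$ depend linearly on $\sigma$.
For $i\geq4$ we have $B_i=q_i(\sigma)e_i$ with a positive semi-definite quadratic form $q_i$, and $q:=q_n\neq0$.
Put $q_l=0$ for outer $l$.
For $i\leq3$ we have $B_i=\rho_i\hat A_i(\sigma)$, where $\hat A_i$ is $A_i$ made homogeneous of degree three, and $\hat A_i(z_i^*)>0$.
If $[\ ,\ ]$ denotes the determinant of two linear forms on $\Omega$, then \eqref{star} reads
\begin{equation}\label{proj}
\frac{\nu B_l}{q}=e_l\sum_{l'\in\cL\setminus l}\frac{[e_{l'},e_n]}{[e_l,e_{l'}]} .
\end{equation}
Let $o_l(\sigma)\in\PP(\Omega)$ be the zero of $e_l(\cdot,\sigma)$.
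It is either constant, as for $l=1,2,3$, or a real Möbius function of $\sigma$, in which case we say that $l$ \emph{moves}.

\begin{lemma}
No $l\in\cL$ moves.
\end{lemma}
\begin{proof}
Suppose that $l$ moves, and let $\sigma_1,\sigma_2,\sigma_3$ be the distinct real points with $o_l(\sigma_i)=o_i$.
Assume that $e_n(o_i,\sigma_i)\neq0$.
Consider all the $o_{l'}$, $l'\in\cL$, which tend to $o_i$ as $\sigma\to\sigma_i$ from one side.
One of the two outermost, say $o_{l''}$, is not $o_i$ itself, so $l''$ moves.
In \eqref{proj} for $l''$ the unbounded terms all have the same sign.
So $q_{l''}/q$ is unbounded, and $q(\sigma_i)=0$.
A semi-definite $q$ has at most one real zero, so $e_n(o_i,\sigma_i)=0$ for at least two values of $i$.

If $n$ did not move, $e_n$ would be the product of a form in $\rho$ vanishing at no $o_i$ and a form in $\sigma$ vanishing at only one point.
So $n$ moves.
As $o_l\neq o_n$, these maps agree at exactly two of the $\sigma_i$, and the third, say $\sigma_1$, is the zero of $q$.
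This description shows that a moving $o_l$ is determined by its value at the zero of $q$.
Hence $o_l$ and $o_1$ are the only points which collide at $(o_1,\sigma_1)$, and by \eqref{proj} the function $q_l/q$ has a simple pole at $\sigma_1$.
This is impossible for a non-negative function.
\end{proof}

Thus $e_l=\epsilon_l(\rho)\phi_l(\sigma)$ for $l\in\cL$.
The right hand side of \eqref{proj} is then bilinear, of the form $\epsilon_l(\rho)\ell_l(\sigma)$, and so defines a linear form $L_l$ on $\Pi$.
By \eqref{star},
\[
\sum_{l\in\cL}L_l=-\binom M2\Gamma_n\quad\text{on }\Pi .
\]
For $i\leq3$ take $\epsilon_i=\rho_i$.
Then $\nu\hat A_i=q\ell_i$, so $L_i(z^*)=\ell_i(z_i^*)>0$.
For the other $l$ we have $\ell_l/\phi_l=\nu q_l/q\geq0$, so $\ell_l$ is a non-negative constant multiple of $\phi_l$, and $L_l(z^*)\geq0$.
This contradicts $\Gamma_n(z^*)>0$.

\subsection{Three parts}
Let $n=3$; here we need the next order as well.
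The plane $K$ identifies $U_1$ and $U_2$ with a subspace of $U_3$.
A basis of $K$ gives coordinates $x$ and $y$ on the two lines, and an affine function $z$ on a chart of $\PP(U_3^*)$, such that
\[
\Gamma_1=y-z,\qquad\Gamma_2=z-x,\qquad\Gamma_3=x-y=:g,\qquad Z=\{x=y=z\}.
\]
Since $\lambda_1+\lambda_2+\lambda_3=0$, Lemma \ref{leadlemma} gives $A_1=A_2=:A$ and
\[
H_3(dz,dz)=\theta A(z),\qquad\theta=\frac{(M+1)(M-2)}{M(M-1)}>0 .
\]
Take $w=\lambda_2/\lambda_3$.
Then \eqref{lead} becomes $w(w+1)p''=M(M-1)p$, which determines $p$.
So the $w_l$ are constant on $Z$.

An element $\Gamma_1\ell_1(x)+\Gamma_2\ell_2(y)+gu$ of $\h_T$, with $u\in U_3$, restricts on $\Lambda$ to $\lambda_1(\ell_1-u)+\lambda_2(\ell_2-u)$.
Hence $f=g\hat f$, and $\Gamma_l=g\hat\Gamma_l$ for outer $l\notin\cL$, with affine functions $\hat f,\hat\Gamma_l$ on the chart.
For outer $l\in\cL$ the constancy of $w_l$ gives
\[
\Gamma_l=a_l(y-z)\phi_l(x)+a_l'(z-x)\phi_l(y),
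\]
with $\phi_l$ affine and $a_l,a_l'$ distinct and non-zero.
Each of these factors of $V$ has degree one in $x$, with a non-constant root.
So $A$ is a polynomial of degree at most three, by Proposition \ref{rat}.

Write $V=vNg^{-M-1}$, where $N=\prod_{l\in\cL}\Gamma_l$ and $v=\hat f^{-m-1}\prod\hat\Gamma_l^{d_l}$.
Put $Y=H_3\,dz$ and $\mathsf b=\dv(vY)/v$.
Multiplying \eqref{eqT} by $g^2N$, we find that the regular function
\[
g^{M+3}\left[\frac{\partial_x^2(A(x)Ng^{-M-1})}{\Gamma_1}+\frac{\partial_y^2(A(y)Ng^{-M-1})}{\Gamma_2}\right]
+g\left[\theta A(z)N_{zz}+2\mathsf bN_z+\frac{\nabla^2(vH_3)}{v}N\right]
\]
vanishes to order $M+1$ along $Z$.
Apply $\partial_z^{M-1}$, so that the result vanishes to order two.

The polynomial $N$ vanishes to order $M$ along $Z$ and has degree $M$ in $z$.
Its leading coefficient $\gamma(x,y)$ restricts on the diagonal to a constant multiple of $\Phi=\prod\phi_l$.
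The first bracket is a polynomial in $z$ of degree at most $M-1$.
Up to the factor $(M-1)!$, the first summand contributes
\begin{multline*}
(M+1)(M+2)\gamma\,(A(y)-A(x))+2(M+1)g\,[\partial_x(A(x)\gamma)+\partial_y(A(y)\gamma)]\\
\equiv(M+1)g\gamma\,[(2-M)A'+2A\Phi'/\Phi]
\end{multline*}
modulo terms of order two, and the second contributes $Mg\gamma[(M-1)\theta A'+2\mathsf b]$.
The terms in $A'$ cancel, and we are left with
\[
\mathsf b=-\frac{M-1}{M-2}\,\theta A\,\frac{\Phi'}{\Phi}.
\]

By \eqref{hess} we have $\partial_YY=\theta A'(z)Y$.
Lemma \ref{lines} shows that the integral curves of $Y$ are lines, along which $\mathsf b=\theta A\,(\log AJv)'$ for a polynomial $J(z)$ of degree at most $d_3-1$.
Along such a line, therefore,
\[
A\,J\,\Phi^{\frac{M-1}{M-2}}\prod\hat\Gamma_l^{d_l}=\mathrm{const}\cdot\hat f^{\,m+1}.
\]
The left hand side has degree at most $3+(d_3-1)+(M-1)+\sum d_l=m+1$.
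So either $\hat f$ and $A$ are constant, or $A$ has degree three and a single root.
In both cases $A=\phi^3$ for a real affine $\phi$.
On the domain $A(x)/\Gamma_1$, $A(y)/\Gamma_2$ and $\theta A(z)/\Gamma_3$ have the same sign.
This contradicts the identity $\Gamma_1\phi(x)+\Gamma_2\phi(y)+\Gamma_3\phi(z)=0$, and proves Theorem \ref{obstruction}. \qed

\begin{rem}
Positivity cannot be dropped.
Choose $M\geq3$ distinct reals $w_l$ with all $c_l\neq0$, put $\lambda_l=w-w_l$ and $\lambda_{M+1}=1$, and let $\Gamma_i=\sum_j[\lambda_i,\lambda_j]x_j$.
This gives a factorization structure of $M+1$ pairwise skew lines, for which the expansion leading to \eqref{lead} is exact.
With $f=\Gamma_{M+1}$, the constants $A_l=c_l$ and $A_{M+1}=\nu$ define a scalar-flat Kähler metric of indefinite signature.
\end{rem}

\section{Solution sets}

\subsection{Decomposable factorization structures}
Let $\h$ be decomposable, so that its blocks and nodes form a tree.
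If $e=\psi_j(c)$ is a node, the blocks which $e$ separates from $j$ form the \emph{branch} of $j$ at $c$.
Let $n_{j,e}$ be their total degree.
We normalise $\Gamma_i=\prod_{j\neq i}\pi_{j,c(j,i)}$, where $i$ lies in the branch of $j$ at $c(j,i)$.
A node $e=\Gamma_j\pi_{j,c}$ is then the same polynomial for all curves through it.
Put
\[
p_j(t)=\prod_{c\neq\infty}(t-c)^{n_{j,e}},\qquad F_{jr}=p_jA_{jr}.
\]
Then $P=\prod_{j,r}p_j(x_{jr})$, and \eqref{op} gives $S_f=\sum_jS_j$ with
\begin{equation}\label{Sj}
S_j=\sum_r\frac{f^2F_{jr}''-2(m+1)f\,\partial_{jr}f\,F_{jr}'+(m+1)(m+2)(\partial_{jr}f)^2F_{jr}}{\Gamma_j\Delta_{jr}\,p_j(x_{jr})}.
\end{equation}

Given $j$, write $f=\phi+\sum_cf_c$, with $\phi\in U_j$ and $f_c$ in the span of the branch at $c$.
Each $f_c$ is $\psi_j(c)$ times a function of the variables of that branch.
Call $j$ \emph{radial} if $f$ lies on the curve $\psi_j$ or in the span of a single branch of $j$.
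Equivalently, after a Möbius transformation, $f$ does not involve the $j$th block; for a radial block we use such a coordinate.
Then $\psi_j(\infty)$ is a node or is proportional to $f$, and all blocks in the branches of $j$ at finite points are radial too.

Let $\Sigma$ be the set of non-radial blocks.
For $j\in\Sigma$ we use a coordinate with no node at infinity.

\begin{thm}\label{tree}
Let $\h$ be decomposable, $m\geq3$, and let $f\in\h$ be any non-zero element.
The separable geometry is extremal if and only if the following hold.
\begin{enumerate}
\item For $j\in\Sigma$, all $A_{jr}$ equal one polynomial $A_j$ of degree at most $d_j+2$, and $A_j(c)=0$ at every node $e=\psi_j(c)$.
We put $\gamma_{j,e}=(-1)^{d_j-1}A_j'(c)$.
\item For $j\notin\Sigma$ we have $F_{jr}''=p_jR_j$ for all $r$, where
\[
R_j(t)=a_jt^{d_j}+\kappa_{j,\infty}t^{d_j-1}+Q_j(t)+(-1)^{d_j-1}\sum_{c\neq\infty}\frac{\kappa_{j,c}}{t-c}.
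\]
Here the sum is over the nodes, $Q_j$ is a polynomial of degree at most $d_j-2$, and $a_j=0$ unless $f$ lies on $\psi_j$.
\item Let $e$ be a node not proportional to $f$.
Let $\Sigma_e$ be the set of $j\in\Sigma$ whose curve contains $e$, and $\kappa_e$ the sum of the $\kappa_{j,c}$ with $j\notin\Sigma$ and $\psi_j(c)=e$.
\begin{enumerate}
\item If $\Sigma_e=\emptyset$, then $\kappa_e=0$.
\item If $\Sigma_e=\{j\}$, then $\kappa_e+n_{j,e}(n_{j,e}+1)\gamma_{j,e}=0$.
\item If $\Sigma_e=\{i,j\}$ and no third curve contains $e$, then $\gamma_{i,e}+\gamma_{j,e}=0$.
\item In all other cases $\kappa_e=0$, and $\gamma_{j,e}=0$ for every $j\in\Sigma_e$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Assume first that $S_f\in\h$.
By Proposition \ref{rat}, the $F_{jr}$ are polynomials of degree at most $m+2$.
Put $\omega=\partial_{j1}f/f$ and
\[
\mathcal B(F)=F''-2(m+1)\omega F'+(m+1)(m+2)\omega^2F .
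\]

\emph{Poles in the separable coordinates.}
Let $e=\psi_j(c)$ be a node with $c\neq\infty$, and put $n=n_{j,e}$ and $t=x_{j1}-c$.
Apart from the term $(j,1)$, only the blocks in the branch at $c$ give poles at $t=0$, and these are simple.
So $\mathcal B(F_{j1})/p_j$ has at most a simple pole.

Let $j\in\Sigma$.
Then $\omega|_{t=0}$ is finite and non-constant, since otherwise $f$ would have a factor depending on $x_{j1}$ alone, or not involve $x_{j1}$, and $j$ would be radial.
If $n\geq2$, then $\mathcal B(F_{j1})$ vanishes at $t=0$, so $F_{j1}$ vanishes there to some order $s\geq3$.
Then $\mathcal B(F_{j1})$ has order exactly $s-2$, which gives $s\geq n+1$ and $A_{j1}(c)=0$.

If $n=1$, the branch is a single line $l$.
In a coordinate on $l$ with $e$ at infinity, $S_l=f^2A_l''/e+O(1)$ at $t=0$.
So $\mathcal B(F_{j1})|_{t=0}$ is a constant multiple of $A_l''(x_l)$.
We claim that $A_l''$ is constant.
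If $l$ is radial, this holds because $\omega$ does not involve $x_l$.
Otherwise $n_{l,e}=m-1\geq2$, and the previous case shows that $A_l$ vanishes at $e$, that is, $\deg A_l\leq2$.
As $\omega|_{t=0}$ is not constant, we get $F_{j1}(c)=F_{j1}'(c)=0$.
Thus for $j\in\Sigma$ each $A_{jr}$ is a polynomial of degree at most $d_j+2$ vanishing at the nodes.

If $j$ is radial, then $\omega=0$ and $F_{j1}''/p_j$ has at most simple poles.
As $x_{j1}\to\infty$, the other terms of $S_f$ are bounded and $S_f=O(x_{j1})$.
So $F_{j1}''/p_j=O(x_{j1}^{d_j})$.

\emph{The diagonal.}
Let $F=F_{j1}-F_{j2}$.
The residue along $x_{j1}=x_{j2}=x$ gives $\mathcal B(F)=0$ on this diagonal.
For radial $j$ this says that $F''=0$, so $R_j$ does not depend on $r$.

Let $j\in\Sigma$, and suppose that $F\neq0$.
Then $\omega$ on the diagonal depends only on $x$, so $f$ has a factor which is a symmetric polynomial in $x_{j1},x_{j2}$ alone.
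As $j$ is not radial, a complex Möbius transformation makes this factor $x_{j1}+x_{j2}$.
Since $f$ is symmetric and multi-affine, $d_j=2$.
Now $\omega=1/2x$, and the order $\lambda$ of $F$ at $0$ satisfies the indicial equation
\begin{equation}\label{ind}
(2\lambda-m-2)^2=m+2 .
\end{equation}
The $S_i$, $i\neq j$, and $S_f$ are symmetric in $x_{j1},x_{j2}$, hence so is $S_j$.
This means that
\[
\frac{(x+y)^2F''(x)-2(m+1)(x+y)F'(x)+(m+1)(m+2)F(x)}{p_j(x)}
\]
is skew in $x,y$.
Put $x=t+\epsilon$, $y=-t+\epsilon$ and $A=F/p_j$.
At order zero in $\epsilon$ we find that $A$ is odd.
At order one, the function $(m+2)A'-4AF'/F$ is odd.
If $s$ is the odd order of $A$ at $0$, the coefficient of $t^{s-1}$ gives $(m+2)s=4\lambda$.
By \eqref{ind}, $(m+2)(s-2)^2=4$, which is impossible for $m\geq3$.
So $F=0$.

We have shown that (1) is necessary, and so is (2) apart from the condition on $a_j$.
Assume these from now on.

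\emph{Poles on the momentum space.}
Each $S_j$ is now a rational function on $\h^*$, homogeneous of degree one.
So $S_f\in\h$ if and only if $S_f$ has no poles.
For radial $j$, the identities \eqref{vdm} give
\begin{equation}\label{rad}
S_j=f^2\Big(\frac{a_j\,\Gamma_j\sum_rx_{jr}}{\psi_j(\infty)^2}+\sum_c\frac{\kappa_{j,c}}{\psi_j(c)}\Big),
\end{equation}
where $c=\infty$ is included in the sum.

For $j\in\Sigma$ we have $\partial_{jr}f=\partial_{jr}\phi+\sum_cf_c/(x_{jr}-c)$.
So $S_j$ is a polynomial in the linear forms $f_c$, whose coefficients are rational functions on $U_j^*$.
By symmetry it has no pole along the discriminant.
It has none along $\Gamma_j=0$, because any other point which is not a node could be placed at infinity.
Near a generic point of the hyperplane $e=\psi_j(c)=0$, one root $x_{j1}=c+t$ tends to $c$.
To leading order, $F_j=A_j'(c)\,t\,p_j$, $\Gamma_j\Delta_{j1}t=(-1)^{d_j-1}e$ and $t\,\partial_{j1}f=f_c$.
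With $m_j=m-n_{j,e}$ and $f^j=f-f_c$, the polar part of $S_j$ is therefore
\begin{equation}\label{polar}
\frac{\gamma_{j,e}}{e}\Big(m_j(m_j+1)f^2-2(m+1)(m_j+1)ff^j+(m+1)(m+2)(f^j)^2\Big).
\end{equation}

The double poles in \eqref{rad} along a node have numerators which are independent modulo that node.
So they are absent exactly when the condition on $a_j$ holds.
A node proportional to $f$ gives no pole.
At any other node $e$, the residue is $\kappa_ef^2$ plus those of \eqref{polar}.
This gives (a).
If $\Sigma_e\neq\emptyset$, then modulo $e$ the $f^j$, $j\in\Sigma_e$, are independent and have sum $f$.
For $|\Sigma_e|=1$ this gives (b).

For $|\Sigma_e|\geq2$, write $\gamma_j=\gamma_{j,e}$, $\delta_j=(m_j+1)\gamma_j$ and $s=\kappa_e+\sum_jm_j\delta_j$.
The coefficients of $(f^j)^2$ and $f^if^j$ vanish if and only if
\begin{equation}\label{quad}
s-2(m+1)\delta_j+(m+1)(m+2)\gamma_j=0,\qquad s=(m+1)(\delta_i+\delta_j)\quad(i\neq j).
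\end{equation}
These imply $(m+2)\gamma_j=\delta_j-\delta_i$, hence $\gamma_i+\gamma_j=0$ and $(m-m_i-m_j)\gamma_j=0$.
If a third curve contains $e$, then $m>m_i+m_j$ and we obtain (d).
Otherwise $\kappa_e=0$, and \eqref{quad} is equivalent to (c).
\end{proof}

\begin{rem}
The case of a single node is the one treated in \cite[Theorem 4.4.1]{P3}.
The functions in (2) have the shape familiar from hamiltonian 2-forms \cite{ACG}.
If $f$ lies on a curve, all blocks are radial and we may take all $R_j=0$.
The $F_{jr}$ are then arbitrary affine functions, so every decomposable structure carries scalar-flat Kähler metrics.
\end{rem}

\subsection{Arbitrary factorization structures}
Call $f\in\h$ \emph{full} if it lies on no factorization curve and in no $U_J$ with $J$ a proper tight set.
The full elements form a dense open set.

\begin{thm}\label{full}
Let $\h$ be any factorization structure of dimension $m\geq3$, and let $f$ be full.
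For a separable Kähler geometry the following are equivalent.
\begin{enumerate}
\item It is extremal.
\item It is Bochner-flat.
\item The structure $\h$ is decomposable, and for each $j$ all $A_{jr}$ equal one polynomial of degree at most $d_j+2$ vanishing at the nodes.
Moreover $\gamma_{i,e}+\gamma_{j,e}=0$ at each node lying on exactly two curves, and all $\gamma_{j,e}$ vanish at the other nodes.
\end{enumerate}
\end{thm}
\begin{proof}
Bochner-flat metrics are extremal \cite{Bry}.
If $\h$ is decomposable and $f$ is full, no block is radial, so (1) and (3) are equivalent by Theorem \ref{tree}.

Condition (3) does not involve $f$.
It therefore gives $S_f\in\h$ for all full $f$, and so for all $f$.
Polarising \eqref{Sf} in a chart with coordinates $y^a$, we find
\[
H^{ab}=L^{ab}+y^aL^b+y^bL^a+y^ay^bL
\]
with affine functions $L^{ab},L^a,L$.
The curvature tensor of a toric Kähler metric is a constant multiple of $\partial_c\partial_dH^{ab}$ \cite{Don}.
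Here each of its terms contains a Kronecker delta, so its trace-free part, the Bochner tensor, vanishes.

It remains to show that (1) forces $\h$ to be decomposable.

\emph{Reduction to the last step.}
By Theorem \ref{obstruction}, $\h$ is an iterated product.
A simple step can be performed before the step preceding it, using the same curves.
This does not make the other step simple, since the two use different lines.
So if $\h$ is not decomposable, we may assume that the last step, along $e$, is not simple.

Let it merge factors $U_a$ of dimensions $m_a+1$.
Then $e$ is not a node of any factor, and so lies on at most one curve of each.
Write $f=\sum_af_a$ with $f_a\in U_a$.
As $f$ is full, no $f_a$ is proportional to $e$.
In the chart $e=1$, put $y_a=f_a$ and $X=\sum_ay_a$.
Then \eqref{Sf} reads
\begin{equation}\label{prod}
S_f=X^2\sum_as_a-2(m+1)X\sum_a\delta_a+(m+1)(m+2)\sum_an_a,
\end{equation}
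where $s_a=\nabla^2H_a$, $\delta_a=\dv(H_a\,dy_a)$ and $n_a=H_a(dy_a,dy_a)$.

To study the $a$th factor near $e=0$, pass to its chart $f_a=1$.
There $e=1/y_a$; let $\hat H$ be the matrix of $H_a$ and $N=\hat H(de,de)$.
Changing the chart gives
\begin{gather*}
n_a=y_a^3N,\qquad\delta_a=(m_a+2)y_a^2N-y_a\dv(\hat H\,de),\\
s_a=(m_a+1)(m_a+2)y_aN-2(m_a+1)\dv(\hat H\,de)+y_a^{-1}\nabla^2\hat H .
\end{gather*}
At a generic point of $e=0$, any branch of the separable coordinates is a coordinate system.
If $e$ lies on no curve of the factor, \eqref{H} shows that $\hat H$ is regular and non-degenerate there.
Otherwise only the term belonging to the coordinate which is constant on $e=0$ can have a pole, and then $N$ has a pole of the same order.

\emph{The top degree.}
Choose such a point in each factor.
Let $q\geq2$ be minimal such that $e^{q-2}\hat H$ is regular in every factor.
Put $\chi_a=e^{q-2}N|_{e=0}$ and $\nu_a=m_a+q$.
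The part of \eqref{prod} of degree $q+1$ in the $y_a$ is
\[
\sum_a\chi_ay_a^{q-1}\big(\nu_a(\nu_a-1)X^2-2(m+1)\nu_aXy_a+(m+1)(m+2)y_a^2\big)=0 .
\]
Suppose that $\chi_a\neq0$, and let $b\neq a$.
The coefficient of $y_a^{q-1}y_b^2$ shows that $\chi_b\neq0$ and $q\leq3$.
If $q=2$, the coefficient of $y_a^3$ gives $\nu_a\in\{m+1,m+2\}$.
If $q=3$, that of $y_a^3y_b$ gives $\nu_a=m+2$.
Either way $m_a\geq m-1$, and likewise $m_b\geq m-1$, contradicting $m\geq3$.
So every $\hat H$ is regular, and $N$ vanishes on $e=0$.

\emph{Degree two.}
On $e=0$ put $\gamma_a=N/e$, $W_a=\hat H\,de$ and $D_a=\dv W_a$.
Here $W_a$ is tangent to the hyperplane, and the divergence is taken within it.
The leading coefficients of $n_a,\delta_a,s_a$ are
\[
\gamma_a,\qquad(m_a+1)\gamma_a-D_a,\qquad(m_a+1)(m_a\gamma_a-2D_a).
\]
They satisfy \eqref{quad}, with $s$ the sum of the last ones.
As before $\gamma_a+\gamma_b=0$ for $a\neq b$, so the $\gamma_a$ are constant.
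If there are at least three factors, they vanish.
If there are two, the relation $(m+2)\gamma_a=\delta_a-\delta_b$ gives $D_a=D_b=:D$.
The second equation of \eqref{quad} then gives $(m+2)D=(m+1)D$, so $D=0$.

Fix a factor in which $e$ lies on no curve, and drop the index $a$ from $W$ and $\gamma$.
Then $W\neq0$, and \eqref{hess} gives $\partial_WW=\gamma W$.
We claim that $\gamma=0$.
Otherwise $\dv W=0$ and the flow of $W$ is $y\mapsto y+uW(y)$, with $u=(\exp(\gamma\tau)-1)/\gamma$.
It preserves volume for all $u$, so the derivative of $W$ is nilpotent; yet this derivative has the eigenvalue $\gamma$.
Thus $\gamma=0$, and the integral curves of $W$ are lines traversed at constant speed in the chart $f_a=1$.

\emph{Positivity.}
Among the parts occurring in the construction of this factor, let $T$ be a minimal one with $e\in U_T$.
For $l\notin T$ the derivatives $\partial_{lr}e$ vanish on $e=0$, so $W$ is tangent to the $T$-slices.
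By Lemma \ref{slice}, the field $W=H_T\,de$ on the hyperplane $e=0$ of $\PP(U_T^*)$ also has straight integral curves of constant speed in some chart.

Suppose that $T$ is formed by a step along $e'$.
Grouping its factors in two, we have $e=e_1+e_2$ in the chart $e'=1$, with both summands non-constant.
The function $H_1(de_1,de_1)+H_2(de_2,de_2)$ vanishes whenever $e_1+e_2=0$.
So its two terms are $\mathsf N(e_1)$ and $-\mathsf N(-e_2)$ for some rational function $\mathsf N$.
Along an integral curve of $W$ we have $\dot e_1=\mathsf N(e_1)$, and $e_1$ is a Möbius function of time.
Hence $\mathsf N$ is a constant times the square of an affine function, and does not change sign.
This contradicts definiteness.

So $T$ is a single block, of degree $d\geq2$ because $e$ is not on its curve.
Identify $U_T^*$ with the polynomials of degree at most $d$, so that $\mu_T$ is a multiple of $\prod_r(x_r-t)$.
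A generic integral curve is a pencil $p_\tau=p_0+\tau p_1$ with $e(p_0)=e(p_1)=0$.
The symmetric multi-affine polynomial $e$ is irreducible, so every $\partial_re$ is generically non-zero on $e=0$, and every root $x_r$ of $p_\tau$ varies with $\tau$.
Comparing $\dot x_r=-p_1(x_r)/p_\tau'(x_r)$ with \eqref{H} gives
\[
A_r(x_r)\;e\Big(\frac{p_\tau(t)}{x_r-t}\Big)=\pm p_1(x_r),
\]
with a sign independent of $r$.
Substituting $\tau=-p_0(x_r)/p_1(x_r)$, we obtain
\[
A_r=\pm\frac{p_1^2}{C},\qquad C(x)=e\Big(\frac{p_0(t)p_1(x)-p_1(t)p_0(x)}{x-t}\Big).
\]
The coefficient of $x^{d-1}$ in the last fraction is a combination of $p_0$ and $p_1$, so $\deg C\leq d-2$.
Thus all $A_r$ equal one function, which changes sign at most $d-2$ times.
On the domain, however, the $A_r(x_r)/\Delta_r$ have a common sign, and this requires a sign change in each of the $d-1$ gaps between the $x_r$.
This contradiction completes the proof.
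\end{proof}

\subsection{Reflection groups}
When $f$ is not full, structures which are not decomposable can carry extremal metrics.
Let $\alpha_1,\dots,\alpha_N$ be pairwise non-proportional linear forms on Euclidean $\mathbb R^n$, with signs chosen so that they are all positive somewhere.
Let
\[
\h=\operatorname{span}\{1,\ x_1,\dots,x_n,\ \alpha_1(x)y_1,\dots,\alpha_N(x)y_N\}.
\]
This is an iterated product of $n+N$ lines.
It is decomposable only if every $\alpha_a$ is a multiple of a coordinate.
Take $f=1$ and all functions $A$ equal to $1$.
On the set where all $\alpha_a$ are positive we obtain a Kähler metric, of the fibred type studied in \cite{ACGT}.

\begin{proposition}\label{coxeter}
This metric is extremal if and only if the hyperplanes $\alpha_a=0$ are precisely the mirrors of a finite reflection group.
It is then scalar-flat.
\end{proposition}
\begin{proof}
By \eqref{op}, $S_f=\sum_i\partial_i^2P/P$ with $P=\prod_a\alpha_a$.
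This is homogeneous of degree $-2$ in $x$, so the metric is extremal exactly when $P$ is harmonic.
A harmonic polynomial vanishing on a hyperplane is odd under the reflection in it.
The reflections therefore permute the hyperplanes and generate a finite group with these mirrors.
Conversely, for a reflection group $P$ divides every skew-invariant polynomial.
Its Laplacian is skew-invariant and of lower degree, hence zero.
\end{proof}

\section{Appendix}

\subsection{Summation formulae and straight flows}
For $d$ variables and $\Delta_r=\prod_{s\neq r}(x_r-x_s)$, Lagrange interpolation gives
\begin{equation}\label{vdm}
\sum_r\frac{x_r^i}{\Delta_r}=
\begin{cases}0&0\leq i\leq d-2,\\1&i=d-1,\\\sum_rx_r&i=d,\end{cases}
\qquad
\sum_r\frac1{(x_r-c)\Delta_r}=\frac{(-1)^{d-1}}{\prod_r(x_r-c)} .
\end{equation}

\begin{lemma}\label{lines}
Let $Y$ be a vector field on an open subset of a $d$-dimensional affine space, and let $z$ be an affine function.
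Suppose that $Y(z)=A(z)\neq0$ and $\partial_YY=A'(z)Y$.
Then the integral curves of $Y$ are lines, and along each of them $\dv Y=A\,(\log AJ)'$ for a polynomial $J(z)$ of degree at most $d-1$.
\end{lemma}
\begin{proof}
The field $Y_0=Y/A(z)$ satisfies $Y_0(z)=1$ and $\partial_{Y_0}Y_0=0$, so its flow is $y\mapsto y+tY_0(y)$.
The Jacobian determinant $J$ of the flow is a polynomial in $t$.
Its degree is at most $d-1$, because the derivative of $Y_0$ annihilates $Y_0$.
Along the line $\dv Y_0=J'/J$, and $\dv Y=A'+A\dv Y_0$.
\end{proof}

\end{document}
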